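\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\KSD}{\mathsf{KSD}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp Rates of Uniform-in-time Propagation-of-Chaos for\\ Stein Variational Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

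\begin{document}
\maketitle

\begin{abstract}
We determine how well $N$-particle Stein Variational Gradient Descent (SVGD) follows its mean-field limit over all averaging horizons. For smooth bounded kernels, Balasubramanian, Banerjee and Korba proved the rate $(\log\log N)^{-1/2}$ in kernel Stein discrepancy. Under weaker assumptions we prove the rate $(\log N)^{-1/2}$, with the supremum over horizons inside the expectation. We show that this rate is optimal, even for a one-dimensional Gaussian target and i.i.d.\ particles, and that time averaging cannot be dropped in this generality.

For Mat\'ern kernels and smooth dissipative potentials, a curvature bound in the Stein geometry gives the faster rate $(\log N)^{-1}$. This exponent is also optimal for the root-mean-square error in time. Finally, a direct comparison between Stein discrepancy and Wasserstein distance improves the known $W_1$ rate from iterated-logarithmic to logarithmic, and multiplies the known $W_2$ exponent by more than fourteen.
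\end{abstract}

\section{Introduction}
\subsection{Background: The SVGD Flow}

Let $\pi(dx)\propto e^{-V(x)}dx$ be a target law on $\R^d$, and let $k$ be a positive-definite kernel with reproducing kernel Hilbert space $\cH$. SVGD \cite{LW} transports a probability measure $\rho$ along the field
\[
v_\rho:=\int\Xi(y)\,\rho(dy)\in\cH^d,\qquad \Xi(y):=-k(\cdot,y)\nabla V(y)+\nabla_2k(\cdot,y).
\]
The particle system and its mean-field limit \cite{LLN} are
\[
\dot x_i(t)=v_{\mu^N_t}(x_i(t)),\quad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{x_i(t)},
\qquad\text{and}\qquad
\partial_t\mu_t+\nabla\cdot(\mu_tv_{\mu_t})=0.
\]
The kernel Stein discrepancy (KSD) of $\rho$ is $\|v_\rho\|_{\cH^d}$. Its two-sample version \cite{SM} is
\[
\KSD_\pi(\rho,\rho'):=\|v_\rho-v_{\rho'}\|_{\cH^d}.
\]
The mean-field flow dissipates $\KL(\mu_t\|\pi)$ at a rate equal to the squared KSD \cite{Liu,Korba}. Banerjee, Balasubramanian and Ghosal \cite{BBG} found a corresponding identity for the joint law of the particles. These identities give convergence to $\pi$ of the time averages $\overline\mu_T:=T^{-1}\int_0^T\mu_t\,dt$ and $\overline\mu^N_T:=T^{-1}\int_0^T\mu^N_t\,dt$.

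\subsection{Background: Long-time Propagation-of-Chaos}

Propagation-of-chaos (POC) means that $\mu^N_t$ is close to $\mu_t$ for large $N$. The stability constant of Lu, Lu and Nolen \cite{LLN} is doubly exponential in time, so it gives POC up to times of order $\log\log N$. Korba et al.\ \cite{Korba} obtain a single exponential when $\nabla V$ is bounded. Carrillo and Skrzeczkowski \cite{CS} reach algebraic times for data near equilibrium.

The closest work to ours is by Balasubramanian, Banerjee and Korba \cite{BBK}. They use stability up to a cutoff time $T_N$, and convergence of both flows to $\pi$ afterwards. Their general result \cite[Theorem~2.5]{BBK} is
\begin{equation}\label{eq:old}
\lim_{M\to\infty}\limsup_{N\to\infty}\sup_{T>0}\PP\bigl[\KSD_\pi(\overline\mu^N_T,\overline\mu_T)\ge M(\log\log N)^{-1/2}\bigr]=0.
\end{equation}
They prove $W_1$ and $W_2$ analogues for Mat\'ern kernels with an added bilinear part. In \cite[Remark~4.7]{BBK} they note that moving the supremum inside the probability requires a further maximal estimate.

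Two later papers obtain bounds in physical time by changing the algorithm. Banerjee and Kim \cite{BK} add Langevin noise and prove polynomial rates under a log-Sobolev inequality. Teolis and de Hoop \cite{TdH} build a matrix kernel from the spectrum of the target's Langevin generator. On compact manifolds they get the rate $(\log N)^{-1/2}$ in an associated maximum mean discrepancy. Neither result covers deterministic SVGD on $\R^d$ with a given scalar kernel. For that problem, the rates of \cite{BBK} are to our knowledge the best available, and no logarithmic lower bound was known.

\subsection{Summary of Main Results}

We bound the maximal root-mean-square error
\[
\cE_N:=\sup_{T>0}\Bigl(\frac1T\int_0^T\KSD_\pi^2(\mu^N_t,\mu_t)\,dt\Bigr)^{1/2}.
\]
By convexity, $\cE_N\ge\sup_{T>0}\KSD_\pi(\overline\mu^N_T,\overline\mu_T)$. Our upper bounds keep the cutoff scheme of \cite{BBK} and strengthen its short-time and long-time inputs. Table~\ref{tab} compares the rates.

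In Section~\ref{sec:ksd} we prove
\[
\E\,\cE_N\le C(\log N)^{-1/2}
\]
under assumptions implied by those for \eqref{eq:old}. The short-time estimate uses only a moment of the mean-field flow, which entropy bounds for all time. The long-time estimate is a pathwise entropy inequality that holds for all horizons at once.

In Section~\ref{sec:lower} we show that \eqref{eq:old} is false in general for every rate $o((\log N)^{-1/2})$, even among kernels for which $\KSD_\pi$ is a metric. We also show that the same assumptions do not imply uniform POC in physical time.

In Section~\ref{sec:matern} we treat Mat\'ern kernels. Here small perturbations grow at a rate proportional to the current mean-field KSD. This gives
\[
\E\,\cE_N\le C(\log N)^{-1},
\]
and an example shows that the exponent cannot be increased. Section~\ref{sec:wass} contains the Wasserstein bounds.

\begin{table}[ht]
\centering\footnotesize\renewcommand{\arraystretch}{1.35}
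\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Setting}&\textbf{Rate in \cite{BBK}}&\textbf{Rate here}&\textbf{Lower bound}&\textbf{Theorems}\\
\midrule
KSD, $C_b^4$ kernels&$(\log\log N)^{-1/2}$&$(\log N)^{-1/2}$&$(\log N)^{-1/2}$&\ref{thm:ksd}, \ref{thm:lower}\\
KSD, Mat\'ern&$(\log\log N)^{-1/2}$&$(\log N)^{-1}$&$(\log N)^{-1-\eps}$ for $\cE_N$&\ref{thm:matern}, \ref{thm:maternlower}\\
$W_1$&$(\log\log N)^{-1/(7d+12\nu+6)}$&$(\log N)^{-1/(d+2\nu+2)+\eps}$&&\ref{thm:wass}\\
$W_2$&$(\log N)^{-\mathfrak r/2}$&$(\log N)^{-1/(2d+4\nu+4)+\eps}$&&\ref{thm:wass}\\
\bottomrule
\end{tabular}
\caption{Rates that are uniform in the averaging horizon. Here $\nu$ is the Mat\'ern parameter, $\eps>0$ is arbitrary, and the exponent of \cite{BBK} satisfies $\mathfrak r/2<1/(36d+64\nu+44)$. Only the second row needs assumptions beyond those of \cite{BBK}.}\label{tab}
\end{table}

\textbf{Notation.} We write $\rho(f):=\int f\,d\rho$. The Euclidean norm is $|\cdot|$, and $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ refer to $\cH^d$. We put $v_t:=v_{\mu_t}$, $v^N_t:=v_{\mu^N_t}$ and $D_N:=W_2(\mu^N_0,\mu_0)$. Constants $c,C>0$ may change from line to line and depend on neither $N$ nor time.

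\section{Results for General Kernels}\label{sec:ksd}

\subsection{Setup}

\begin{assumption}\label{ass:main}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Kernel.} $k\in C_b^4(\R^d\times\R^d)$ is symmetric and positive definite.
\item \textbf{Potential.} $V\in C^2$ and $\|\nabla^2V\|_{\rm op}\le L$.
\item \textbf{Initialization.} $\mu_0\in\cP_2(\R^d)$ and $H_0:=\KL(\mu_0\|\pi)<\infty$. For some $\beta>0$, the joint initial law $P^N_0$ of the particles satisfies
\[
\E D_N\le CN^{-\beta},\qquad \KL(P^N_0\|\pi^{\otimes N})\le CN.
\]
\item \textbf{Diagonal term.} $C^*(x):=\nabla_2k(x,x)\cdot\nabla V(x)+k(x,x)\Delta V(x)-\Delta_2k(x,x)$ is bounded above.
\end{enumerate}
\end{assumption}

This is \cite[Assumption~2.1]{BBK} without its additional conditions on $V$ and on the density of $P^N_0$.

Let $\cT\varphi:=\nabla\cdot\varphi-\varphi\cdot\nabla V$ be the Stein operator. The reproducing property and (i) give
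\begin{equation}\label{eq:rep}
\ip{v_\rho}{\varphi}=\rho(\cT\varphi),\qquad \|\varphi\|_{C_b^2}\le C\|\varphi\|,\qquad\varphi\in\cH^d.
\end{equation}
Adding and subtracting $\varphi(x)\cdot\nabla V(y)$, we obtain a bound that involves the score at only one of the two points:
\begin{equation}\label{eq:onesided}
|\cT\varphi(x)-\cT\varphi(y)|\le C\|\varphi\|\,(1+|\nabla V(y)|)\,|x-y|.
\end{equation}
For $\rho_0\in\cP_2$, the characteristic equation
\begin{equation}\label{eq:char}
\dot X_t=v_{(X_t)_\#\rho_0}\circ X_t,\qquad X_0=\mathrm{id},
\end{equation}
is an ODE for $X_t-\mathrm{id}$ in $C_b(\R^d;\R^d)$. By \eqref{eq:rep} and \eqref{eq:onesided}, its right side is Lipschitz on bounded sets and grows at most linearly. It therefore has a unique global solution, and each $X_t$ is a $C^1$ diffeomorphism. Taking $\rho_0=\mu_0$ and $\rho_0=\mu^N_0$ gives flows $X_t$ and $X^N_t$ with $\mu_t=(X_t)_\#\mu_0$ and $\mu^N_t=(X^N_t)_\#\mu^N_0$.

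\subsection{Key estimates}

The first lemma uses entropy to control moments along the flow, as in \cite{SSR}. No transport inequality is needed, thanks to the known fact that a Lipschitz score is sub-Gaussian under $\pi$ \cite{Negrea}. We include the short argument.

\begin{lemma}[Mean-field dissipation and score moment]\label{lem:mf}
Under Assumption~\ref{ass:main},
\[
\int_0^\infty\|v_t\|^2dt\le H_0,\qquad \sup_{t\ge0}\mu_t(|\nabla V|^2)\le4LH_0+2Ld\log2.
\]
\end{lemma}

\begin{proof}
Let $f_t=d\mu_t/d\pi$. Liouville's formula gives $\log f_t(X_t)=\log f_0-\int_0^t(\cT v_r)(X_r)\,dr$. Integrating against $\mu_0$ and using \eqref{eq:rep}, we get $\KL(\mu_t\|\pi)=H_0-\int_0^t\|v_r\|^2dr$. This proves the first bound.

Since $V(x-a)\le V(x)-a\cdot\nabla V(x)+L|a|^2/2$, we have $\pi(e^{a\cdot\nabla V})\le e^{L|a|^2/2}$ for every $a\in\R^d$. Averaging over $a\sim N(0,(2L)^{-1}I)$ gives $\pi(e^{|\nabla V|^2/(4L)})\le2^{d/2}$. The variational formula for relative entropy and $\KL(\mu_t\|\pi)\le H_0$ give the second bound.
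\end{proof}

\begin{lemma}[Single-exponential stability]\label{lem:stab}
Under Assumption~\ref{ass:main} there is $C_1<\infty$ such that, for every initial configuration and all $t\ge0$,
\[
W_2(\mu^N_t,\mu_t)+\KSD_\pi(\mu^N_t,\mu_t)\le C_1e^{C_1t}D_N.
\]
\end{lemma}

\begin{proof}
Fix the configuration, and let $(Z',Z)$ be an optimal coupling of $(\mu^N_0,\mu_0)$. Put $e(t):=\|X^N_t(Z')-X_t(Z)\|_{L^2}$, so that $W_2(\mu^N_t,\mu_t)\le e(t)$. Apply \eqref{eq:onesided} with $y=X_t(Z)$. Cauchy--Schwarz and Lemma~\ref{lem:mf} give $\|v^N_t-v_t\|\le Ce(t)$. Lemma~\ref{lem:mf} also gives $\|v_t\|\le C(1+\mu_t(|\nabla V|))\le C$. Hence
\[
e(t)\le D_N+\int_0^t\bigl(\|v^N_r-v_r\|_\infty+\|\nabla v_r\|_\infty e(r)\bigr)dr\le D_N+C\int_0^te(r)\,dr,
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

The next lemma is a maximal version of \cite[Theorem~1]{BBG}, and it starts from the same divergence computation. Its hypotheses hold with $\zeta_N=0$ under Assumption~\ref{ass:main}. The extra generality is used in Section~\ref{sec:wass}.

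\begin{lemma}[Pathwise entropy inequality]\label{lem:path}
Suppose that the particle system has a $C^1$ vector field and global forward solutions, and that $\KL(P^N_0\|\pi^{\otimes N})\le CN$. Suppose also that $\int_0^t\mu^N_r(C^*)\,dr\le c_*t+\zeta_N$ for all $t$, where $c_*\ge0$ is a constant, $\zeta_N\ge0$ and $\sup_N\E\zeta_N<\infty$. Then there are random variables $\xi_N\ge0$ with $\sup_N\E\xi_N<\infty$ such that, almost surely,
\[
\int_0^T\|v^N_t\|^2dt\le\xi_N+\frac{(1+c_*)T}{N}\qquad\text{for all }T\ge0.
\]
\end{lemma}

\begin{proof}
For a configuration $\mathbf x$ with empirical measure $\rho$, let $b_i(\mathbf x)=v_\rho(x_i)$. The variable $x_i$ enters $b_i$ both as the argument and through $\rho$. Thus
\[
\sum_i\bigl(\nabla_{x_i}\cdot b_i-\nabla V(x_i)\cdot b_i\bigr)=N\rho(\cT v_\rho)-\rho(C^*)=N\|v_\rho\|^2-\rho(C^*).
\]
Let $F_t$ be the density of the law of $\mathbf x(t)$ with respect to $\pi^{\otimes N}$. Put $\ell_t:=F_t(\mathbf x(t))$ and $Q(t):=\int_0^t\|v^N_r\|^2dr$. By Liouville's formula,
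\[
\log\ell_t=\log\ell_0-NQ(t)+\int_0^t\mu^N_r(C^*)\,dr.
\]
Now $\E\ell_t^{-1}=\pi^{\otimes N}(F_t>0)\le1$, so $Z:=\int_0^\infty e^{-t}\ell_t^{-1}dt$ has $\E Z\le1$. Since $Q$ is nondecreasing, for every $T\ge0$,
\[
Z\ge\ell_0^{-1}e^{NQ(T)-\zeta_N}\int_T^\infty e^{-(1+c_*)t}dt.
\]
Taking logarithms gives the claim with $\xi_N:=N^{-1}\{\zeta_N+\log((1+c_*)\ell_0Z)\}$. The case $T=0$ shows that $\xi_N\ge0$. Finally, $\E\log\ell_0=\KL(P^N_0\|\pi^{\otimes N})$ and $\E\log Z\le0$.
\end{proof}

\subsection{Maximal propagation-of-chaos in KSD}

\begin{theorem}[Logarithmic rate]\label{thm:ksd}
Under Assumption~\ref{ass:main}, for all $N\ge2$,
\[
\E\sup_{T>0}\KSD_\pi(\overline\mu^N_T,\overline\mu_T)\le\E\,\cE_N\le\frac{C}{\sqrt{\log N}}.
\]
The constant depends on $k$ only through upper bounds on $\|k\|_{C_b^4}$ and $C^*$.
\end{theorem}

\begin{proof}
Fix a cutoff $S>0$. For horizons $T\ge S$, use $\|v^N_t-v_t\|\le\|v^N_t\|+\|v_t\|$ together with Lemmas~\ref{lem:mf} and~\ref{lem:path}. For $T\le S$, bound the average by the supremum. This gives
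\begin{equation}\label{eq:cutoff}
\cE_N\le\sup_{t\le S}\KSD_\pi(\mu^N_t,\mu_t)+\frac{\sqrt{\xi_N}+\sqrt{H_0}}{\sqrt S}+\frac{C}{\sqrt N}.
\end{equation}
Take $S=\beta(2C_1)^{-1}\log N$. By Lemma~\ref{lem:stab}, the first term has expectation at most $CN^{-\beta/2}$. The second has expectation at most $C(\log N)^{-1/2}$.
\end{proof}

\section{Lower Bounds for General Kernels}\label{sec:lower}

Sampling noise drives particles away from an unstable mean-field equilibrium in a time of order $\log N$; see \cite{HN} for this effect in Vlasov systems. We arrange for the escape to excite a second, slow mode of the kernel. That mode then carries a discrepancy of order $(\log N)^{-1/2}$ for a time of order $\log N$.

\subsection{Setup}

In this section $d=1$ and $\pi=N(0,1)$, with density $\phi$ and distribution function $\Phi$. We work in the coordinate $u=\Phi(x)\in(0,1)$, an instance of the conjugacy in \cite[Section~5.2]{BBK}. For a \emph{feature} $f\in C_c^\infty(0,1)$, put $f^\sharp:=(f\circ\Phi)/\phi\in C_c^\infty(\R)$. Then $\cT f^\sharp=f'\circ\Phi$. For the kernel $k=\sum_lf_l^\sharp\otimes f_l^\sharp$, with all measures written in the coordinate $u$, it follows that
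\begin{equation}\label{eq:features}
\dot u=\sum_lf_l(u)\,\rho_t(f_l'),\qquad \KSD_\pi^2(\rho,\tilde\rho)=\sum_l\bigl(\rho(f_l')-\tilde\rho(f_l')\bigr)^2 .
\end{equation}
Here $\rho_t$ stands for either $\mu_t$ or $\mu^N_t$.

Every open interval $I\subset(0,1)$ carries functions $q,a,b\in C_c^\infty(I)$ such that
\begin{equation}\label{eq:triple}
\begin{gathered}
|q|\le\tfrac12,\qquad a\ge0,\qquad b''=1\text{ on }\operatorname{supp}a,\\
\int q=\int a'(1+q)=\int b'(1+q)=0,\qquad\lambda:=\int aa''(1+q)>0.
\end{gathered}
\end{equation}
To construct them, take $0\le\chi\in C_c^\infty(I)$ equal to $1$ near a point $u_0$, and a nonzero $0\le\psi\in C_c^\infty(\R)$ with $|\psi''|\le1/2$. For $\alpha>0$ and large $n$, set
\[
a(u)=\chi(u)+\alpha\psi(n(u-u_0)),\qquad q(u)=\psi''(n(u-u_0)),
\]
and let $b=(u-u_0)^2/2$ near $\operatorname{supp}\chi$. The three integrals vanish because $\int\psi''=\int\psi'\psi''=\int z\psi''(z)\,dz=0$. Moreover,
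\[
\lambda\ge-\int(\chi')^2-\alpha^2n\int(\psi')^2+\alpha n\int(\psi'')^2,
\]
which is positive if we choose $\alpha$ small and then $n$ large. Multiplying $a$ by a positive constant preserves \eqref{eq:triple}.

\subsection{Key estimates}

\begin{lemma}[Escape and slow relaxation]\label{lem:escape}
Let $q,a,b$ satisfy \eqref{eq:triple}. Start the particles i.i.d.\ from a bounded density $p$ that equals $1+q$ on $I$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There are $\delta,c>0$ such that the system with features $a$ and $\eps b$, where $\eps^2=\delta/\log N$, satisfies $\PP(|\overline\mu^N_{T_N}(b')|\ge c)\to1$ for $T_N:=10\lambda^{-1}\log N$.
\item For the system with the single feature $a$, and $t_N:=(2\lambda)^{-1}\log N$, the sequence $1/|\mu^N_{t_N}(a')|$ is bounded in probability as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_\theta$ be the flow of the vector field $a$, and define
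\[
G(\theta):=\int a'(S_\theta u)\,p(u)\,du,\qquad H(\theta):=\int b'(S_\theta u)\,p(u)\,du.
\]
By \eqref{eq:triple}, $G(0)=H(0)=0$, $G'(0)=\lambda$, and $H'(\theta)=\int a(S_\theta u)p(u)\,du>0$. Choose $\theta_1>0$ such that $G'\ge3\lambda/4$ on $[0,\theta_1]$.

There is also $\theta_2>\theta_1$ with $G(\theta_2)<0$. Indeed,
\[
\int_0^\theta G=\int p\log\partial_uS_\theta=\KL(p\|\mathrm{Leb})-\KL((S_\theta)_\#p\|\mathrm{Leb}).
\]
As $\theta\to\infty$, each component of $\{a>0\}$ collapses to an endpoint. The weak limit of $(S_\theta)_\#p$ thus has an atom, and the right side tends to $-\infty$ by lower semicontinuity.

Define $G_N,H_N$ in the same way, with $\mu^N_0$ in place of $p$, and put $\zeta:=G_N(0)$. By the uniform law of large numbers, $G_N\to G$ and $H_N\to H$ in $C^1_{\rm loc}$, in probability. By the central limit theorem, $\sqrt N\zeta$ has a nondegenerate Gaussian limit and $\sqrt NH_N(0)$ is tight. As $\eps\to0$, we may therefore work on an event of probability tending to one on which these convergences hold and
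\[
|\zeta|\ge N^{-1},\qquad\eps|H_N(0)|\le|\zeta|.
\]
We treat $\zeta>0$. The case $\zeta<0$ is the same with signs reversed and negative thresholds $\theta_1,\theta_2$.

\medskip\noindent\textbf{Reduction to one variable.}
Put $\theta(t):=\int_0^t\mu^N_r(a')\,dr$, $w_i(t):=S_{-\theta(t)}u_i(t)$ and $y(t):=\max_i|w_i(t)-u_i(0)|$. By \eqref{eq:features},
\[
\dot w_i=\eps^2\mu^N_t(b')\,b(u_i)\,(\partial_uS_{-\theta})(u_i).
\]
Hence there is $K$, independent of $N$ and $\delta$, such that as long as $|\theta|\le\theta_2$,
\begin{equation}\label{eq:reduced}
|\dot\theta-G_N(\theta)|+|\mu^N_t(b')-H_N(\theta)|\le Ky,\qquad y(t)\le K\eps^2\int_0^t|\mu^N_r(b')|\,dr.
\end{equation}

\medskip\noindent\textbf{Escape.}
Let $g:=\zeta+\lambda\theta/2$, so that $G_N(\theta)\ge g$ for $\theta\in[0,\theta_1]$. Consider the maximal initial time interval on which $0\le\theta\le\theta_1$ and $Ky\le g/2$. On it, $\dot\theta\ge g/2$ and
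\[
|\mu^N_t(b')|\le|H_N(0)|+C\theta+Ky\le Cg/\eps .
\]
By \eqref{eq:reduced}, $y\le C\eps\int_0^t\dot\theta\le C\eps g$. For large $N$ this is strictly stronger than $Ky\le g/2$, so the interval can end only when $\theta=\theta_1$. On it we have $\dot g\ge\lambda g/4$, and $g(0)\ge1/N$. Thus $\theta$ reaches $\theta_1$ at a time $\tau\le5\lambda^{-1}\log N=T_N/2$.

\medskip\noindent\textbf{Slow relaxation.}
For $t\le T_N$, \eqref{eq:reduced} gives $Ky\le C\eps^2T_N\le C\delta$. Fix $\delta$ so small that this is at most $\frac18\min\{G(\theta_1),-G(\theta_2),H(\theta_1)\}$. For large $N$, we then have $\dot\theta>0$ when $\theta=\theta_1$ and $\dot\theta<0$ when $\theta=\theta_2$. So $\theta\in[\theta_1,\theta_2]$ throughout $[\tau,T_N]$. Also $\mu^N_t(b')\ge H(\theta(t))-H(\theta_1)/4$ on $[0,T_N]$. Since $H$ is increasing and $\tau\le T_N/2$, averaging gives $\overline\mu^N_{T_N}(b')\ge H(\theta_1)/4$. This proves (i).

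\medskip\noindent\textbf{One feature.}
Now $\dot\theta=G_N(\theta)=\mu^N_t(a')$ exactly. We have $G_N(\theta)=\zeta+\lambda_N\theta+O(\theta^2)$ with $\lambda_N=\lambda+O_\PP(N^{-1/2})$. Both $G_N(\theta)$ and $\zeta+\lambda_N\theta$ exceed $\lambda\theta/2$ on $[0,\theta_1]$. Therefore
\[
\tau=\int_0^{\theta_1}\frac{d\theta}{G_N(\theta)}=\int_0^{\theta_1}\frac{d\theta}{\zeta+\lambda_N\theta}+O(1)=t_N+O_\PP(1).
\]
The function $t\mapsto\log G_N(\theta(t))$ has derivative $G_N'(\theta(t))$, which is bounded by $\|aa''\|_\infty$. Since $G_N(\theta(\tau))\ge\lambda\theta_1/2$, (ii) follows.
\end{proof}

\subsection{Optimality of the logarithmic rate}

\begin{theorem}[Sharpness]\label{thm:lower}
Let $\pi=N(0,1)$. Each of the following holds for particles started i.i.d.\ from some fixed $\mu_0$ whose density $d\mu_0/d\pi$ is smooth and lies in $[1/2,3/2]$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
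\item There are $c>0$, times $T_N$, and kernels $k_N$ satisfying Assumption~\ref{ass:main} with constants independent of $N$, such that
\[
\PP\bigl[\KSD_\pi(\overline\mu^N_{T_N},\overline\mu_{T_N})\ge c(\log N)^{-1/2}\bigr]\to1.
\]
\item For every positive sequence $\omega_N\to0$ there is a single kernel $k\in C_b^\infty$ satisfying Assumption~\ref{ass:main}, such that $\KSD_\pi$ is a metric on $\cP_2(\R)$ and
\[
\limsup_{N\to\infty}\sup_{T>0}\PP\bigl[\KSD_\pi(\overline\mu^N_T,\overline\mu_T)\ge\omega_N(\log N)^{-1/2}\bigr]=1.
\]
\item There is a kernel satisfying Assumption~\ref{ass:main} for which
\[
\lim_{c\downarrow0}\liminf_{N\to\infty}\sup_{t\ge0}\PP\bigl[\KSD_\pi(\mu^N_t,\mu_t)\ge c\bigr]=1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Such initializations satisfy Assumption~\ref{ass:main}(iii) by \cite[Theorem~1]{FG}. For (a) and (c), take $p=1+q$ and the features in Lemma~\ref{lem:escape}(i) and (ii), respectively. The mean-field solution is stationary by \eqref{eq:triple}. Both claims then follow from the lemma and \eqref{eq:features}.

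For (b), choose $(q_j,a_j,b_j)$ as in \eqref{eq:triple} on $I_j:=(1-2^{1-j},1-2^{-j})$ for $j\ge1$, and put $p:=1+\sum_jq_j$. Let $(e_j)$ be a $C^1$-dense sequence in $C_c^\infty(0,1)$, padded with zeros so that $\operatorname{supp}e_j\subset(0,1-2^{-j})$. We add features in stages. Stage $j$ has three steps.
\begin{enumerate}[leftmargin=*]
\item Add a small positive multiple of $a_j$. Let $\delta_j,c_j$ be the resulting constants in Lemma~\ref{lem:escape}(i).
\item Add $\eps_jb_j$, where $\eps_j^2=\delta_j/\log N_j$. Choose $N_j\ge j$ so large that $\omega_{N_j}\le c_j\sqrt{\delta_j}/2$ and the event in the lemma has probability at least $1-1/j$. Let $T^{(j)}$ be the corresponding horizon.
\item Add a small positive multiple of $e_j$.
\end{enumerate}
After step 2, the features from earlier stages are supported to the left of $I_j$. So the dynamics in $I_j$ are exactly those of the lemma, and the mean-field solution is stationary there. On the event just chosen,
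\begin{equation}\label{eq:stage}
\bigl|\overline\mu^{N_j}_{T^{(j)}}(b_j')-\overline\mu_{T^{(j)}}(b_j')\bigr|\ge c_j.
\end{equation}
The interaction $\sum_lf_l(u)f_l'(\tilde u)$ built so far is Lipschitz. By Gr\"onwall's inequality, changing it by $\eta$ in supremum norm moves all particle and mean-field trajectories by at most $C_j\eta$ up to time $T^{(j)}$. Hence there is $\eta_j>0$ such that any change of size at most $\eta_j$ preserves \eqref{eq:stage} with $c_j/2$ in place of $c_j$.

Every feature can be made as small as we wish; in step 2 this is done by increasing $N_j$. We require the $l$th feature added to satisfy $\|f_l\|_\infty\|f_l'\|_\infty\le2^{-l}\eta_j$ for all $\eta_j$ already chosen, and
\[
\sup_x(1+|x|)\,|\partial_x^nf_l^\sharp(x)|\le2^{-l},\qquad0\le n\le l+4.
\]
The final kernel then lies in $C_b^\infty$ and has bounded $C^*$. By \eqref{eq:features}, with probability at least $1-1/j$, the discrepancy at $(N_j,T^{(j)})$ is at least $\eps_jc_j/2\ge\omega_{N_j}(\log N_j)^{-1/2}$.

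Finally, if $\KSD_\pi(\rho,\tilde\rho)=0$, then $(\rho-\tilde\rho)(e')=0$ for all $e\in C_c^\infty(0,1)$. So $\rho-\tilde\rho$ is a multiple of Lebesgue measure on $(0,1)$. It has total mass zero, and therefore vanishes.
\end{proof}

Given a rate $r_N=o((\log N)^{-1/2})$, part (b) with $\omega_N=(r_N\sqrt{\log N})^{1/2}$ shows that \eqref{eq:old} fails with $r_N$ in place of $(\log\log N)^{-1/2}$.

\section{Results for Mat\'ern Kernels}\label{sec:matern}

The Mat\'ern function $\Psi$ with smoothness $\nu$ and positive-definite scale matrix $\Sigma$ has Fourier transform
\[
\widehat\Psi(\xi)=c\,(1+|\Sigma^{-1}\xi|^2)^{-s},\qquad s:=\nu+d/2 .
\]
The Hilbert space of the kernel $\Psi(x-y)$ is the Sobolev space $H^s$. Its norm is $\|Jf\|_{L^2}$, where $J$ is the Fourier multiplier $\widehat\Psi^{-1/2}$.

\begin{assumption}\label{ass:matern}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
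\item \textbf{Kernel.} $k(x,y)=\Psi(x-y)$ with $\nu>2$.
\item \textbf{Potential.} $V$ is smooth, each of its derivatives of order at least two is bounded, and
\begin{equation}\label{eq:diss}
x\cdot\nabla V(x)\ge c|x|^2-C.
\end{equation}
\item \textbf{Initialization.} Assumption~\ref{ass:main}(iii) holds.
\end{enumerate}
\end{assumption}

These conditions imply Assumption~\ref{ass:main}, since $C^*=\Psi(0)\Delta V-\Delta\Psi(0)$. They allow multimodal targets, such as finite Gaussian mixtures with a common covariance. The initial law need not be close to $\pi$. For $\rho\in\cP_2$ we have $|\widehat{v_\rho}(\xi)|\le C_\rho(1+|\xi|)^{1-2s}$, so $v_\rho\in H^{s+1}$ because $\nu>2$.

\subsection{Key estimates}

\begin{lemma}[Gain of one derivative]\label{lem:elliptic}
Under Assumption~\ref{ass:matern}, for each $\rho\in\cP_2$ there is $c_\rho\ge0$ such that $\|\rho-c_\rho\pi\|_{H^{1-s}}\le C\|v_\rho\|$, with $C$ independent of $\rho$.
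\end{lemma}

\begin{proof}
The space $\mathcal X:=\{f\in H^1:|x|f\in L^2\}$ embeds compactly in $L^2$. On $\mathcal X$ define
\[
\mathcal Af:=J^{-1}(\nabla+\nabla V)Jf=\nabla f+f\nabla V+J^{-1}[\nabla V,J]f.
\]
Since $\nabla^2V\in C_b^\infty$, the last operator is pseudodifferential of order $-1$, and hence bounded on $L^2$. Integration by parts gives
\[
\|\nabla f+f\nabla V\|_{L^2}^2=\|\nabla f\|_{L^2}^2+\|f\nabla V\|_{L^2}^2-\int f^2\Delta V.
\]
Together with \eqref{eq:diss}, this yields $\|f\|_{\mathcal X}\le C(\|\mathcal Af\|_{L^2}+\|f\|_{L^2})$.

If $\mathcal Af=0$, then $\nabla(e^VJf)=0$. So the null space of $\mathcal A$ is spanned by $f_0:=J^{-1}\pi$. For $f$ orthogonal to $f_0$ in $L^2$, we claim that $\|f\|_{\mathcal X}\le C\|\mathcal Af\|_{L^2}$. Otherwise there would be $f_n\perp f_0$ with $\|f_n\|_{L^2}=1$ and $\mathcal Af_n\to0$. By compactness, a subsequence would converge to a nonzero null vector orthogonal to $f_0$, which is impossible.

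Now $J^{-1}\rho\in\mathcal X$, because $\widehat\rho\in C_b^1$ and $s-1>d/2$. Also $\|\mathcal AJ^{-1}\rho\|_{L^2}=\|v_\rho\|$, since $v_\rho=-J^{-2}(\nabla\rho+\rho\nabla V)$. Apply the claim to $J^{-1}\rho-c_\rho f_0$, where
\[
c_\rho:=\|f_0\|_{L^2}^{-2}\iint\Psi(x-y)\,\rho(dx)\,\pi(dy)\ge0.\qedhere
\]
\end{proof}

The next lemma can be read as a lower bound, by a multiple of $-\|v_\rho\|$, on the Hessian of relative entropy in the Stein geometry of \cite{DNS}. Two terms that each lose a derivative cancel, as in the Lagrangian theory of the Euler equations \cite{EM}. Commutator estimates are also used for Sobolev-kernel flows near equilibrium in \cite{CCCF}.

\begin{lemma}[Curvature bound]\label{lem:curv}
Let Assumption~\ref{ass:matern} hold, and let $\rho\in\cP_2$ and $v=v_\rho$. With $C$ independent of $\rho$, for vector fields $z$,
\begin{align}
|\ip{z}{v\cdot\nabla z}|&\le C\|v\|\|z\|^2,&&z\in H^{s+1},\label{eq:curv1}\\
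\ip{z}{z\cdot\nabla v}+\rho(z\cdot\nabla\cT z)&\le C\|v\|\|z\|^2,&&z\in H^s.\label{eq:curv2}
\end{align}
\end{lemma}

\begin{proof}
The Kato--Ponce inequality \cite{KP} states that
\[
\|[J,f]g\|_{L^2}\le C\bigl(\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty\bigr).
\]
Commute $J$ with $f\cdot\nabla$, and use $\int f\cdot\nabla(Jg\cdot Jh)=-\int(\nabla\cdot f)\,Jg\cdot Jh$. For vector fields $f\in H^s$ and $g,h\in H^{s+1}$, we obtain
\begin{equation}\label{eq:kp}
|\ip{f\cdot\nabla g}{h}+\ip{g}{f\cdot\nabla h}|\le C\|f\|\|g\|\|h\|.
\end{equation}
The choice $(f,g,h)=(v,z,z)$ gives \eqref{eq:curv1}.

Both sides of \eqref{eq:curv2} are continuous in $z\in H^s$, so we may take $z\in C_c^\infty$. Direct differentiation gives
\[
z\cdot\nabla\cT z=\cT(z\cdot\nabla z)-\Gamma,\qquad\Gamma:=\operatorname{Tr}\bigl((\nabla z)^2\bigr)+z^\top\nabla^2V\,z.
\]
By \eqref{eq:rep}, the left side of \eqref{eq:curv2} equals
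\[
\ip{z\cdot\nabla v}{z}+\ip{v}{z\cdot\nabla z}-\rho(\Gamma).
\]
The sum of the first two terms is bounded by \eqref{eq:kp}. Integration by parts gives $\pi(\Gamma)=-\pi(z\cdot\nabla\cT z)=\pi((\cT z)^2)\ge0$. Since $H^{s-1}$ is an algebra, $\|\Gamma\|_{H^{s-1}}\le C\|z\|^2$. Lemma~\ref{lem:elliptic} now gives $-\rho(\Gamma)\le-(\rho-c_\rho\pi)(\Gamma)\le C\|v\|\|z\|^2$.
\end{proof}

\begin{proposition}[Stability governed by the mean-field KSD]\label{prop:length}
Let Assumption~\ref{ass:matern} hold, and put $A(T):=\int_0^T\|v_t\|\,dt$. There is $C_2\ge1$ with the following property. If $T\ge1$ and $\Delta:=C_2Te^{C_2A(T)}D_N<1/T$, then
\[
\sup_{t\le T}\KSD_\pi(\mu^N_t,\mu_t)\le\Delta.
\]
\end{proposition}

\begin{proof}
Let $\sigma:=\mu^N_0-\mu_0$. For $\lambda\in[0,1]$, solve \eqref{eq:char} with initial law $\mu_0+\lambda\sigma$. Write $X^\lambda_t$, $\rho^\lambda_t$ and $v^\lambda_t$ for the flow, the law and the velocity. The map $\Xi:\R^d\to\cH^d$ is $C^1$, with $\|D\Xi(y)\|\le C(1+|y|)$. Hence the right side of \eqref{eq:char} is $C^1$ in $(\lambda,X-\mathrm{id})\in[0,1]\times C_b$. It follows that $X^\lambda_t-\mathrm{id}\in C_b$ and $v^\lambda_t\in H^s$ are $C^1$ in $\lambda$.

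\medskip\noindent\textbf{The linearized equation.}
Put $z_t:=(\partial_\lambda X^\lambda_t)\circ(X^\lambda_t)^{-1}$ and $w_t:=\partial_\lambda v^\lambda_t$. Differentiating \eqref{eq:rep} and \eqref{eq:char} gives
\begin{gather}
\ip{w_t}{\varphi}=\rho^\lambda_t(z_t\cdot\nabla\cT\varphi)+\sigma\bigl((\cT\varphi)\circ X^\lambda_t\bigr),\label{eq:w}\\
\partial_tz+v^\lambda\cdot\nabla z=F:=z\cdot\nabla v^\lambda+w,\qquad z_0=0.\label{eq:z}
\end{gather}
By dominated convergence, $v^\lambda\in C([0,T];H^{s+1})$ and $w\in C([0,T];H^s)$. Transport by such a field preserves both $H^s$ and $H^{s+1}$ \cite[Chapter~3]{BCD}, and $z\mapsto z\cdot\nabla v^\lambda$ is bounded on $H^s$. So \eqref{eq:z}, with $w$ regarded as given, has a solution in $C([0,T];H^s)$. This solution equals $z$ by uniqueness along characteristics. Moreover,
\[
\|z_t\|^2\le\int_0^t\bigl(2\ip{z_r}{F_r}+C\|v^\lambda_r\|\|z_r\|^2\bigr)dr.
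\]
For a forcing term in $C([0,T];H^{s+1})$ this inequality follows from \eqref{eq:curv1}. It extends to our $F$ by approximation in $C([0,T];H^s)$. Now use \eqref{eq:w} with $\varphi=z_r$, followed by \eqref{eq:curv2}. We get
\begin{equation}\label{eq:energy}
\|z_t\|^2\le\int_0^t\bigl(C\|v^\lambda_r\|\|z_r\|^2+2\eta_r\|z_r\|\bigr)dr,\qquad
\eta_t:=\sup_{\|\varphi\|\le1}\sigma\bigl((\cT\varphi)\circ X^\lambda_t\bigr).
\end{equation}

\medskip\noindent\textbf{Continuation in $\lambda$.}
Write $A=A(T)$, and suppose that
\begin{equation}\label{eq:boot}
\sup_{t\le T}\|v^\lambda_t-v_t\|\le1/T.
\end{equation}
Then $\int_0^T\|v^\lambda_t\|\,dt\le A+1$. For $t\le T$, the map $X^\lambda_t$ therefore has Lipschitz constant at most $Ce^{CA}$, and it moves points by at most $C(A+1)$. Applying \eqref{eq:onesided} along an optimal coupling of $\mu^N_0$ and $\mu_0$ gives $\eta_t\le Ce^{CA}D_N$. By \eqref{eq:energy} and Gr\"onwall's inequality, $\|z_t\|\le CTe^{CA}D_N$.

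Since $D_N\le1$, we also have $\rho^\lambda_t(|\nabla V|)\le C(A+1)$. So \eqref{eq:w} gives
\[
\|w_t\|\le C(A+1)\|z_t\|+\eta_t\le\Delta
\]
for a suitable $C_2$. Thus, if \eqref{eq:boot} holds for all $\lambda\le\lambda_0$, then its left side is at most $\lambda_0\Delta<1/T$ there. By continuity, \eqref{eq:boot} holds on all of $[0,1]$. Integrating $w_t$ over $\lambda$ gives $\|v^N_t-v_t\|\le\Delta$.
\end{proof}

\subsection{The faster rate and its optimality}

\begin{theorem}[Rate for Mat\'ern kernels]\label{thm:matern}
Under Assumption~\ref{ass:matern}, for all $N\ge2$,
\[
\E\sup_{T>0}\KSD_\pi(\overline\mu^N_T,\overline\mu_T)\le\E\,\cE_N\le\frac{C}{\log N}.
\]
If in addition $\int_0^T\|v_t\|\,dt=O(\log T)$ as $T\to\infty$, then $\E\,\cE_N\le CN^{-c}$ for some $c>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ksd} we may assume that $N$ is large. Let $\Omega:=\{D_N\le N^{-\beta/2}\}$, so that $\PP(\Omega^c)\le CN^{-\beta/2}$. Taking $S=1$ in \eqref{eq:cutoff} gives $\cE_N\le C(D_N+1+\sqrt{\xi_N})$. By Cauchy--Schwarz, $\E[\cE_N\mathbf 1_{\Omega^c}]\le CN^{-\beta/4}$.

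Lemma~\ref{lem:mf} gives $A(S)\le\sqrt{H_0S}$. For $S=(\delta\log N)^2$ with $\delta$ small, we therefore have
\begin{equation}\label{eq:S}
C_2S^2e^{C_2A(S)}\le N^{\beta/4}.
\end{equation}
On $\Omega$, Proposition~\ref{prop:length} then bounds the first term of \eqref{eq:cutoff} by $N^{-\beta/4}$. Hence $\E\,\cE_N\le C(S^{-1/2}+N^{-\beta/4}+N^{-1/2})$, which proves the first claim. Under the additional hypothesis, \eqref{eq:S} holds with $S=N^\delta$ for small $\delta$, and the same bound proves the second.
\end{proof}

\begin{remark}[Relation to Stein closure]
A route to polynomial rates is proposed in \cite[Remark~5.14]{BBK}. It needs two inputs: integrability of the mean-field KSD, and a closure property that makes this KSD the growth rate of fluctuations. Proposition~\ref{prop:length} proves that growth rate for Mat\'ern kernels. Theorem~\ref{thm:matern} shows that logarithmic divergence of the integral can be tolerated.
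\end{remark}

The initialization assumption alone does not allow a larger exponent.

\begin{theorem}[Lower bound for standard kernels]\label{thm:maternlower}
Let $d=1$, $\pi=N(0,1)$ and $k(x,y)=\Psi(x-y)$, where $\Psi$ is either a Mat\'ern function with $\nu>2$ or a Gaussian. For each $\eps>0$ there are $c>0$ and an initialization satisfying Assumption~\ref{ass:main}(iii) such that
\[
\PP\bigl[\cE_N\ge c(\log N)^{-1-\eps}\bigr]\to1.
\]
\end{theorem}

\begin{proof}
In both cases $\Psi$ is even, $\Psi$ and $\widehat\Psi$ are positive, and $\Psi'<0$ on $(0,\infty)$. Moreover, $|\Psi'(z)|\le C(1+|z|)\Psi(z)$, and $\Psi,\Psi',\Psi''$ decay at least exponentially.

\medskip\noindent\textbf{Initial data.}
Let $Z$ have a smooth density supported in $[0,1]$, and let $\gamma_{x,\ell}$ be the law of $x+\ell Z$. For $j\ge1$ put $R_j=4^j$, $m_j=R_j^{-2-\eps}$ and $\ell_j=e^{-\alpha R_j}$. The number $\alpha\in(0,1)$ is chosen at the end, and the constants below do not depend on it. With $m_0:=1-2\sum_{j\ge1}m_j$, set
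\[
\mu_0:=m_0\gamma_{0,1}+\sum_{j\ge1}m_j\bigl(\gamma_{R_j,\ell_j}+\gamma_{R_j+1,\ell_j}\bigr).
\]
For large $N$, choose $j$ with $R_j\le\log N<R_{j+1}$, and write $R=R_j$ and $m=m_j$. Let $\tilde\mu_N$ be $\mu_0$ with this one width $\ell_j$ replaced by $e^{-2R}$. Draw the particles i.i.d.\ from $\tilde\mu_N$.

The laws $\mu_0$ and $\tilde\mu_N$ have uniformly bounded moments of order $2+\eps/2$. By convexity, their entropies relative to $\pi$ are at most $C+C\sum_im_iR_i^2<\infty$. Also $W_2(\tilde\mu_N,\mu_0)\le\ell_j\le N^{-\alpha/4}$. Together with \cite[Theorem~1]{FG}, this verifies Assumption~\ref{ass:main}(iii).

By Chebyshev's inequality, with probability tending to one, each cluster of the $j$th pair has empirical mass $m+O(N^{-1/3})$, and $\int_{x\ge R}x\,\mu^N_0(dx)\le CmR$. We work on this event, up to time $T:=\delta/m$ for a small constant $\delta$.

\medskip\noindent\textbf{The $j$th pair stays isolated.}
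This step applies to both flows. For large $x$, the integrand $-y\Psi(x-y)-\Psi'(x-y)$ that defines the velocity is nonpositive when $y\ge(1-c)x$, for a small $c>0$. It is exponentially small in $x$ for all other $y$. Since $T$ is polynomial in $R$, mass that starts to the left of $R/2$ stays to the left of $0.6R$. Its contribution to the velocity on $[0.8R,\infty)$ is exponentially small.

All other mass starts in $[R,\infty)$ and has first moment at most $CmR$. As long as none of it has moved by more than $R/10$, its speed is at most $CmR$. For small $\delta$, it therefore moves by at most $R/10$ up to time $T$. In particular, the later pairs stay to the right of $3R$.

Let $\rho_t$ be the part of $\mu_t$ that comes from the $j$th pair. Writing $y=x-(x-y)$ in the integrand, we find for $x\in[0.8R,1.2R]$ that
\begin{equation}\label{eq:local}
v_t(x)=-x\,(\Psi*\rho_t)(x)+O(m),\qquad v_t'(x)=-x\,(\Psi'*\rho_t)(x)+O(m).
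\end{equation}
The same formulas hold for $v^N_t$, with the corresponding part $\rho^N_t$ of $\mu^N_t$. Both velocities thus have derivative $O(mR)$ in this window.

\medskip\noindent\textbf{The particles remain in two tight clusters.}
For small $\delta$, each particle cluster has diameter at most $e^{-2R+C\delta R}\le e^{-R}$. Let $x_1(t)<x_2(t)$ be one particle from each. For $i=1,2$,
\[
(\Psi*\rho^N_t)(x_i)=m\{\Psi(0)+\Psi(x_2-x_1)\}+O(e^{-R/3}).
\]
By \eqref{eq:local}, $|\frac{d}{dt}(x_2-x_1)|\le Cm(1+x_2-x_1)$. So $x_2-x_1\in[1/2,2]$ up to time $T$, if $\delta$ is small. Since $\Psi'(0)=0$ and $\Psi'<0$ on $(0,\infty)$, there are constants $r\in(0,1/8)$ and $c_1\in(0,1)$ such that
\begin{equation}\label{eq:stretch}
(v^N_t)'\ge2c_1mR\qquad\text{on }[x_2(t)-r,\,x_2(t)+r].
\end{equation}

\medskip\noindent\textbf{The mean-field flow cannot follow them.}
Call $t\le T$ \emph{good} if $\KSD_\pi(\mu^N_t,\mu_t)\le\eta mR$. At a good time, \eqref{eq:rep} and \eqref{eq:local} give $|\Psi*(\rho^N_t-\rho_t)|\le C(\eta+R^{-1})m$ in the window.

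Take a continuous $\psi:\R\to[0,1]$ that is supported in $[-r,r]$ and equals $1$ near $0$. Since $\widehat\Psi>0$, the translates of $\Psi$ span a dense subspace of $C_0(\R)$. So a fixed finite combination of them is uniformly within $1/100$ of $\psi$. It follows that
\[
\bigl|(\rho^N_t-\rho_t)(\psi(\cdot-x_i))\bigr|\le\bigl(\tfrac1{20}+C\eta+CR^{-1}\bigr)m,\qquad i=1,2.
\]
Fix $\eta$ small. At every good time, $\rho_t$ then has mass at least $0.9m$ in each interval $[x_i-r,x_i+r]$. By \eqref{eq:rep} and \eqref{eq:stretch}, we also have $v_t'\ge c_1mR$ on the second interval.

Let $y_-(t)<y_+(t)$ be the mean-field trajectories that start at the lower and upper quartiles of $\gamma_{R+1,\ell_j}$. The flow preserves order. So $\rho_t$, which has total mass $2m$, has mass $1.25m$ to the left of $y_-$ and mass $0.25m$ to the right of $y_+$. At a good time this forces $y_\pm\in[x_2-r,x_2+r]$.

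Hence $g:=\log(y_+-y_-)$ satisfies $\dot g\ge c_1mR$ at good times, and $\dot g\ge-CmR$ at all times. Also $g(0)=-\alpha R+O(1)$ and $g(T)\le\log R$. If $\theta$ is the fraction of times in $[0,T]$ that are not good, then
\[
\delta R\,\{c_1(1-\theta)-C\theta\}\le\alpha R+\log R+O(1).
\]
Choose $\alpha=c_1\delta/2$. For large $N$ we get $\theta\ge c_1/(3(c_1+C))$. Therefore
\[
\cE_N\ge\sqrt\theta\,\eta mR\ge cR^{-1-\eps}\ge c(\log N)^{-1-\eps}.\qedhere
\]
\end{proof}

\section{Results in Wasserstein Distances}\label{sec:wass}

We now use the kernels and hypotheses of \cite[Sections~3 and~4]{BBK}. Let $w(x):=(\tau^2+|x|^2)^{1/2}$ with $\tau>0$, and recall that $s=\nu+d/2$.

\begin{assumption}\label{ass:wass}
For $p=1$ we assume \cite[Assumption~3.1]{BBK}, and for $p=2$ we assume \cite[Assumption~4.1]{BBK}. The parts that we use are the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
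\item \textbf{Kernel.} For $p=1$, $k(x,y)=\Psi(x-y)+(\tau^2+x\cdot y)/(w(x)w(y))$ with $\nu>2$. For $p=2$, $k(x,y)=\Psi(x-y)+1+x\cdot y$ with $\nu>3/2$.
\item \textbf{Potential.} $V\in C^3$ has bounded Hessian and satisfies \eqref{eq:diss}. It is normalized to be positive.
\item \textbf{Initialization.} Assumption~\ref{ass:main}(iii) holds, except that for $p=2$ the bound on $\E D_N$ is replaced by $\PP(D_N>CN^{-\beta})\to0$.
\end{enumerate}
\end{assumption}

For $p=1$, Assumption~\ref{ass:main} holds, since $k\in C_b^4$ and $\nabla_2k(x,x)=0$. For $p=2$, we quote \cite[Lemmas~4.2 and~4.4]{BBK}. They show that both flows are global, that $M_N:=\mu^N_0(V)$ has $\sup_N\E M_N<\infty$, and that
\begin{equation}\label{eq:quoted}
\int_0^T\mu^N_t(|x|^2)\,dt\le C(T+M_N),\qquad\sup_{t\le T}W_2(\mu^N_t,\mu_t)\le e^{C(1+T+M_N)}D_N.
\end{equation}
For this kernel $|C^*(x)|\le C(1+|x|^2)$, so Lemma~\ref{lem:path} applies with $\zeta_N=CM_N$. The proof that $\int_0^\infty\|v_t\|^2dt\le H_0$ is unchanged.

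\subsection{Key estimates}

The next lemma replaces the comparison theorems of \cite{KBGM} that are used in \cite{BBK}. It combines mollification with the Lyapunov method for Poincar\'e inequalities \cite{BBCG}.

\begin{lemma}[KSD-to-$W_p$ comparison]\label{lem:compare}
Let Assumption~\ref{ass:wass}(i)--(ii) hold, and let $0<\gamma<1/(s+1)$. For every $\rho\in\cP_2$,
\[
W_p^p(\rho,\pi)\le C\bigl(\|v_\rho\|^\gamma+\|v_\rho\|\bigr).
\]
\end{lemma}

\begin{proof}
Put $\kappa:=\|v_\rho\|$. The bilinear part of the kernel ensures that $\varphi(x):=w(x)^{p-2}x$ lies in $\cH^d$. Let $U:=-\cT\varphi$. By \eqref{eq:diss}, there is a centered ball $B$ such that
\[
cw^p-C\mathbf 1_B\le U\le Cw^p,\qquad|\nabla U|\le Cw^{p-1},\qquad\pi(U)=0,\qquad|\rho(U)|\le C\kappa.
\]
In particular $\rho(w^p)\le C(1+\kappa)$, which proves the lemma when $\kappa\ge1$.

Suppose that $\kappa<1$. For $0<h\le1/2$ let $\rho_h:=\rho*\eta_h$, where $\eta_h$ is a standard mollifier supported in the ball of radius $h$. Then
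\[
E:=\nabla\rho_h+\rho_h\nabla V=\eta_h*(\nabla\rho+\rho\nabla V)+\int\eta_h(\cdot-y)\{\nabla V(\cdot)-\nabla V(y)\}\,\rho(dy).
\]
The space $H^s$ embeds continuously in $\cH$, so $\|\nabla\rho+\rho\nabla V\|_{H^{-s}}\le C\kappa$. The first term on the right therefore has $L^2$ norm at most $Ch^{-s}\kappa$. The second is bounded pointwise by $Ch\rho_h$.

By \eqref{eq:diss}, $\pi$ has Gaussian tails. Choose $R=C\sqrt{\log(1/h)}\ge1$ so that the centered ball $B_R$ contains $B$ and $\int_{B_R^c}w^p\,d\pi\le h$. Then
\[
\int_{B_R}w^{p-1}|E|\le C\Delta,\qquad\Delta:=R^{1+d/2}h^{-s}\kappa+h.
\]
Let $a\in[0,C]$ be the Lebesgue average of $\rho_h/\pi$ over $B$, and put $g:=\rho_h-a\pi$. Since $\nabla(\rho_h/\pi)=E/\pi$, the $L^1$ Poincar\'e inequality on $B$ gives $\int_B|g|\le C\Delta$.

Next, $\nabla g+g\nabla V=E$. So almost everywhere
\[
\nabla\cdot(|g|\varphi)=-U|g|+\operatorname{sgn}(g)\,\varphi\cdot E.
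\]
The field $\varphi$ points outward on $\partial B_R$. The divergence theorem thus gives $\int_{B_R}U|g|\le\int_{B_R}|\varphi||E|\le C\Delta$. Hence $\int_{B_R}w^p|g|\le C\Delta$. For the tail, use $\pi(U)=0$ and $|\rho_h(U)|\le C(\kappa+h)$ to get
\[
c\int_{B_R^c}w^p\rho_h\le\int_{B_R^c}U\rho_h=\rho_h(U)-\int_{B_R}Ug+a\int_{B_R^c}U\,d\pi\le C\Delta.
\]
Therefore $\int w^p|g|\le C\Delta$, and $|1-a|=|\int g|\le C\Delta$. It follows that $\int w^p|\rho_h-\pi|\le C\Delta$.

Finally, $W_p^p(\rho_h,\pi)\le2^{p-1}\int|x|^p|\rho_h-\pi|$ by \cite[Theorem~6.15]{Villani}, and $W_p(\rho,\rho_h)\le h$. So $W_p^p(\rho,\pi)\le C\Delta$. Take $h=\kappa^{1/(s+1)}/2$, or let $h\to0$ if $\kappa=0$. The logarithmic factor is absorbed because $\gamma<1/(s+1)$.
\end{proof}

\subsection{Maximal propagation-of-chaos in $W_1$ and $W_2$}

\begin{theorem}[Wasserstein rates]\label{thm:wass}
Let Assumption~\ref{ass:wass} hold, let $0<\theta<1/(d+2\nu+2)$, and put
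\[
\mathcal W_{p,N}:=\sup_{T>0}\frac1T\int_0^TW_p^p(\mu^N_t,\mu_t)\,dt\ \ge\ \sup_{T>0}W_p^p(\overline\mu^N_T,\overline\mu_T).
\]
For $p=1$, we have $\E\,\mathcal W_{1,N}\le C(\log N)^{-\theta}$ for all $N\ge2$. For $p=2$,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\PP\bigl[\mathcal W_{2,N}>M(\log N)^{-\theta}\bigr]=0.
\]
\end{theorem}

\begin{proof}
Set $T_N:=\delta\log N$, with $\delta>0$ small.

\medskip\noindent\textbf{Horizons $T\le T_N$.}
For $p=1$, Lemma~\ref{lem:stab} gives $\E\sup_{t\le T_N}W_1(\mu^N_t,\mu_t)\le CN^{-\beta/2}$. For $p=2$, \eqref{eq:quoted} and the tightness of $M_N$ give $\sup_{t\le T_N}W_2(\mu^N_t,\mu_t)=O_\PP(N^{-\beta/2})$.

\medskip\noindent\textbf{Horizons $T\ge T_N$.}
Use the triangle inequality through $\pi$, then Lemma~\ref{lem:compare} with $\gamma=2\theta$, and then Jensen's inequality in time. By Lemma~\ref{lem:path} and the mean-field dissipation bound,
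\[
\sup_{T\ge T_N}\frac1T\int_0^TW_p^p(\mu^N_t,\mu_t)\,dt\le C\bigl(Q_N^\theta+Q_N^{1/2}\bigr),\qquad Q_N:=\frac{\xi_N+H_0}{T_N}+\frac CN.
\]
Since $\E Q_N\le C/\log N$, the right side has expectation at most $C(\log N)^{-\theta}$. The two ranges together prove both claims.
\end{proof}

\begin{remark}[What remains open]
We do not claim that the Wasserstein exponents are optimal. Theorem~\ref{thm:maternlower} bounds $\cE_N$ from below, not the smaller discrepancy between time averages, and its sampling law depends on $N$. It therefore leaves room for polynomial rates when the kernel is Mat\'ern and the particles are i.i.d.\ from a fixed regular law. The kernel in Theorem~\ref{thm:lower}(c) has rank one, so uniform POC in physical time for Mat\'ern or Gaussian kernels also remains undecided.
\end{remark}

\end{document}
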